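# Germs of arbitrary quantum stochastic cocycles and the Hudson–Parthasarathy dilation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all strongly continuous contraction cocycles on boson Fock space by a single operator, their germ, with no differentiability assumption. This extends Belavkin's germ representation to all normal completely positive contraction cocycles. We then solve the Hudson–Parthasarathy dilation problem in two settings. Every quantum Markov semigroup on a von Neumann algebra with properly infinite commutant has a unitary dilation solving a Hudson–Parthasarathy equation with one noise channel. A quantum Markov semigroup on $B(H)$ has a unitary cocycle dilation over $H$ itself if and only if it has Davies' standard form. Finally, we exhibit a spatial semigroup on $B(\ell^2)$ with no Evans–Hudson dilation.

## 1. Introduction

### 1.1 Previous results

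Belavkin [Be] introduced germs to find the general form of quantum stochastic evolution equations. He assumed that the process has a stochastic differential. Two basic problems arise without this assumption.

**Generation.** Cocycles with norm-continuous vacuum semigroup are governed by equations with bounded coefficients [HL, F1, LW1]. In that setting, completely positive (CP) cocycles are described in [LP, LW1, GLW]. Journé [J] showed that a strongly continuous cocycle need not satisfy any Hudson–Parthasarathy (HP) equation. Infinitesimal descriptions are known for weakly differentiable cocycles [F1, LW2] and for holomorphic ones (Lindsay and Sinha; see [Li]). For general cocycles there is a characterisation by finite-time matrix inequalities [LW3].

**Dilation.** Norm-continuous quantum Markov semigroups have Fock space dilations [HP, GS]. For unbounded generators there are sufficient conditions, involving domains, conservativity of a dual semigroup, symmetry or covariance [F2, SG, Das]. Skeide [Sk2] dilated every spatial semigroup on $B(H)$, but his noise need not be Fock and his cocycle is not known to be adapted. He asked whether some semigroups of unbounded Lindblad form are obstructed from having Fock dilations [Sk2, §4].

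### 1.2 Definitions

Hilbert spaces are separable, and inner products are linear in the second variable. The initial space $H$ is nonzero; the noise spaces $k,l$ may be zero.

Let $\mathcal F_t(k)$ and $\mathcal F(k)$ be the symmetric Fock spaces over $L^2([0,t];k)$ and $L^2(\mathbb R_+;k)$. Translation identifies $\mathcal F_{s+t}=\mathcal F_s\otimes\mathcal F_t$ and $\mathcal F=\mathcal F_t\otimes\mathcal F$. Write $\Omega$ for the vacuum, $e(f)$ for exponential vectors, and $e_t(c)=e(c1_{[0,t]})$. Put $\hat k=\mathbb C\oplus k$ and $\hat c=1\oplus c$, so that $H\otimes\hat k=H\oplus(H\otimes k)$. Let $\Delta$ project onto the second summand. Set $E_\xi\psi=\psi\otimes\xi$ and $E^\xi=E_\xi^*$. The algebraic tensor product is $\odot$.

A **cocycle from $k$ to $l$** is a family of contractions $V_t:H\otimes\mathcal F_t(k)\to H\otimes\mathcal F_t(l)$ with
$$V_0=1,\qquad V_{s+t}=V_t^{(13)}V_s^{(12)},\qquad E^\Omega V_tE_\Omega\to1\ \text{ strongly as }t\downarrow0 .$$
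Superscripts indicate legs of $H\otimes\mathcal F_s\otimes\mathcal F_t$. For $k=l$ these are the strongly continuous adapted right contraction cocycles [LW2].

The **associated semigroups** are $P^{c,d}_t=E^{e_t(c)}V_tE_{e_t(d)}$. They are $C_0$-semigroups because $\|e_t(c)-\Omega\|\to0$. The cocycle identity is equivalent to the statement that matrix elements between exponential vectors of step functions are time-ordered products of these semigroups. In particular they determine $V$. The **dual cocycle** $\tilde V_t$ is $V_t^*$ conjugated by time reversal on $[0,t]$, and $\tilde P^{d,c}_t=(P^{c,d}_t)^*$.

A **germ from $k$ to $l$** is a linear operator $G:\operatorname{dom}G\subset H\otimes\hat k\to H\otimes\hat l$, written $G(\psi,u)=(a,y)$, such that:

* **(G1)** $q_G(\psi,u):=\|u\|^2-\|y\|^2-2\operatorname{Re}\langle\psi,a\rangle\ge0$.
* **(G2)** The map $(\psi,u)\mapsto(\psi-a,u)$ takes $\operatorname{dom}G$ onto $H\otimes\hat k$.

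It is **lossless** if $q_G=0$. Its **vacuum pair** $(K,L)$ is defined by $G(\psi,0)=(K\psi,L\psi)$.

The essential point is that $\operatorname{dom}G$ need not split as a direct sum, so $G$ need not be an operator matrix. Such operators are known in control theory as scattering passive system nodes. Their Cayley transform, Theorem 1(b) below, is known there [AN, BKSZ].

A **quantum dynamical semigroup** on a von Neumann algebra $M\subset B(H)$ is a pointwise weak\* continuous semigroup of normal CP contractions. It is **Markov** if it is unital. A **CP cocycle** is a family of normal CP contractions $\phi_t:M\to M\bar\otimes B(\mathcal F_t(k))$ with $\phi_0=\mathrm{id}$ and $\phi_{s+t}=(\phi_s\otimes\mathrm{id})\phi_t$, whose vacuum semigroup $E^\Omega\phi_t(\cdot)E_\Omega$ is pointwise weak\* continuous.

An **HP dilation** of a Markov semigroup $T$ is a unitary cocycle $U$ from some $k$ to itself with
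$$T_t(x)=E^\Omega U_t^*(x\otimes1)U_tE_\Omega\qquad(x\in M).$$
It **solves an HP equation** if there are dense subspaces $D\subset H$, $k_0\subset k$ and an operator $F$ on $D\odot\hat k_0$ such that $X_t=U_t^*\otimes1$ satisfies $dX=XF\,d\Lambda$. That is,
$$\langle\chi\otimes e(f),(X_t-1)\psi\otimes e(g)\rangle=\int_0^t\big\langle\chi\otimes e(f),X_s\big(E^{\hat f(s)}FE_{\hat g(s)}\psi\otimes e(g)\big)\big\rangle ds \tag{HP}$$
for $\chi\in H$, $\psi\in D$ and $k_0$-valued step functions $f,g$.

An **Evans–Hudson dilation** of $T$ is a CP cocycle of unital $*$-homomorphisms with vacuum semigroup $T$.

### 1.3 New results

**Theorem 1 (generation).**

(a) *There is a bijection between cocycles $V$ and germs $G$ from $k$ to $l$, characterised by the property that each $P^{c,d}$ has generator*
$$G_{c,d}=E^{\hat c}GE_{\hat d},\qquad \operatorname{dom}G_{c,d}=\{\psi:\psi\otimes\hat d\in\operatorname{dom}G\}.$$

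(b) *The formula $C\big(\tfrac{\psi-a}{\sqrt2},u\big)=\big(\tfrac{\psi+a}{\sqrt2},y\big)$ puts germs in bijection with the contractions $C:H\otimes\hat k\to H\otimes\hat l$ whose corner $C_{00}\in B(H)$ does not have eigenvalue $-1$. The germ is lossless exactly when $C$ is isometric.*

(c) *Germs are closed and densely defined. The dual cocycle has germ $G^*$ and Cayley transform $C^*$.*

(d) *$V$ is isometric if and only if $G$ is lossless and every $V_tE_\Omega$ is isometric.*

The next two theorems assume that $M'$ is properly infinite. This always holds when $M$ is of type III, and it holds for every $M$ after replacing $H$ by $H\otimes\ell^2$.

**Theorem 2 (every CP cocycle has a germ).** *Let $M'$ be properly infinite and let $\phi$ be a CP cocycle on $M$. There is a cocycle $V$ from $k$ to $0$, with germ $G$, such that $\phi_t(x)=V_t^*xV_t$. For $\xi=\psi\otimes\hat c$ and $\xi'=\psi'\otimes\hat d$ in $\operatorname{dom}G$, and all $x\in M$,*
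$$\frac{d}{dt}\Big|_{0}\langle\psi\otimes e_t(c),\phi_t(x)\,\psi'\otimes e_t(d)\rangle=\langle G\xi,x\psi'\rangle+\langle\psi,xG\xi'\rangle. \tag{1}$$
*No other CP cocycle has these derivatives.*

The right side of (1) is a pseudo-Hilbert factorisation of Belavkin's type $L^\flat\jmath(x)L$. The space is $H\oplus H$ with the off-diagonal metric, $\jmath(x)=x\oplus x$, and $L\xi=(G\xi,\psi)$.

**Theorem 3 (universal dilation).** *If $M'$ is properly infinite, every quantum Markov semigroup on $M$ has an HP dilation with $k=\mathbb C$ that solves an HP equation.*

A germ from $0$ to $l$ is a pair $(K,L)$ in which $K$ generates a contraction semigroup and $L:\operatorname{dom}K\to H\otimes l$ satisfies $\|L\psi\|^2\le-2\operatorname{Re}\langle\psi,K\psi\rangle$. Let $T^{K,L}$ be Davies' minimal semigroup with formal generator $K^*x+xK+L^*(x\otimes1)L$, recalled in §3. Such semigroups are called **standard** [D1, SHW].

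**Theorem 4 (dilation without amplification).** *A quantum Markov semigroup $T$ on $B(H)$ has an HP dilation over $H$ if and only if it is standard. It has one solving an HP equation if and only if $T=T^{K,L}$ for a pair admitting dense subspaces $D\subset H$ and $l_0\subset l$ with $D\subset\operatorname{dom}K^*$ and $D\odot l_0\subset\operatorname{dom}L^*$.*

Thus the obstruction contemplated in [Sk2] never occurs for conservative minimal semigroups.

**Theorem 5.** *There is a spatial quantum Markov semigroup on $B(\ell^2)$ that has no Evans–Hudson dilation, for any noise space.*

Here *spatial* means that $T_t-P_t^*(\cdot)P_t$ is CP for some $C_0$-semigroup $P$.

We use the Lumer–Phillips and Trotter–Kato theorems and these standard facts about $C_0$-semigroups [EN].

* A generator cannot properly extend another generator.
* A dense invariant subspace of the generator's domain is a core.
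* Weak and strong continuity at $0$ are equivalent, as are weak and strong differentiability of an orbit at $0$.
* On Hilbert space, $\|P_t\psi-\psi\|=O(t)$ implies that $\psi$ is in the generator's domain.

## 2. Proof of Theorem 1

### 2.1 Resolvents

Let $G$ be a germ and $\mu>0$. Substituting $a=\mu\psi-f$ in (G1) and using $2\operatorname{Re}\langle\psi,f\rangle\le\mu\|\psi\|^2+\mu^{-1}\|f\|^2$ gives
$$\mu\|\psi\|^2+\|y\|^2\le\mu^{-1}\|f\|^2+\|u\|^2. \tag{2}$$
So for given $(f,u)$, the equation $\mu\psi-a=f$ has at most one solution $(\psi,u)\in\operatorname{dom}G$.

By (G2) it is always solvable for $\mu=1$. Solvability for $\mu$ implies solvability for $\nu\in(0,2\mu)$: write the equation as $\mu\psi-a=f+(\mu-\nu)\psi$ and apply the contraction principle. Hence $R_\mu(f,u)=(\psi,y)$ is an everywhere defined bounded operator for all $\mu>0$.

**Lemma 6.** *Each $G_{c,d}$ generates a $C_0$-semigroup bounded by $e^{t(\|c\|^2+\|d\|^2)/2}$. If germs $G_n$ satisfy $R^{(n)}_\mu\to R_\mu$ strongly for all $\mu$, the corresponding semigroups converge strongly. The operator $G$ is closed, and*
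$$\mathcal C_G=\operatorname{span}\{\psi\otimes\hat d: d\in k,\ \psi\otimes\hat d\in\operatorname{dom}G\}$$
*is dense in $H\otimes\hat k$ and is a core for $G$.*

*Proof.* For $u=\psi\otimes d$, (G1) gives
$$2\operatorname{Re}\langle\psi,a+E^cy\rangle\le(\|c\|^2+\|d\|^2)\|\psi\|^2 .$$
The equation $(\mu-G_{c,d})\psi=f$ is equivalent to
$$(\psi,y)=R_\mu(f+E^cy,\ \psi\otimes d).$$
Use the norm $(\mu\|\psi\|^2+\|y\|^2)^{1/2}$. By (2), the linear part of the right side has norm at most $\mu^{-1/2}\max(\|c\|,\|d\|)$. For large $\mu$ a Neumann series therefore solves the equation, with a rate of convergence independent of $G$. Lumer–Phillips and Trotter–Kato give the first two assertions.

By (2) and (G2), $J(\psi,u)=(\psi-a,u)$ is an isomorphism from $\operatorname{dom}G$, with its graph norm, onto $H\otimes\hat k$. So $G$ is closed. Taking $d=0$ shows that $J\mathcal C_G\supset H\oplus0$. Hence $J\mathcal C_G$ also contains $(0,\psi\otimes d)$ for $\psi\in\operatorname{dom}G_{0,d}$. These domains are dense, so both $\mathcal C_G$ and $J\mathcal C_G$ are dense. ∎

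In particular, the operators $G_{c,d}$ determine $G$.

### 2.2 From germs to cocycles

We use the bounded existence theorem [F1, LW1]. If $F\in B(H\otimes\hat k)$ and $F+F^*+F^*\Delta F\le0$, there is a cocycle from $k$ to $k$ whose associated semigroups have generators $E^{\hat c}(F+\Delta)E_{\hat d}$. For $G=F+\Delta$ this inequality is exactly (G1).

For a bounded germ from $k$ to $l$, apply this theorem on $k\oplus l$ to $(\psi,u\oplus u')\mapsto(a,0\oplus y)$. Then restrict the input to $\mathcal F_t(k)$ and project the output onto $\mathcal F_t(l)$. Thus every bounded germ has a cocycle.

For general $G$ we follow the semigroup approximation method of [LW2]. Define
$$G_n(\psi-a/n,\,u)=(a,y)\quad\text{whenever }G(\psi,u)=(a,y).$$
By §2.1 with $\mu=n$, this is an everywhere defined bounded operator. Its loss form is $q_G+2\|a\|^2/n\ge0$. It satisfies (G2) because its corner on $H$ is bounded and dissipative.

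If $R_\mu(f,u)=(\psi,y)$, then
$$R^{(n)}_\mu(f-\mu a/n,\,u)=(\psi-a/n,\,y).$$
By the uniform bound (2), $R_\mu^{(n)}\to R_\mu$ strongly.

Let $V^{(n)}$ be the cocycle of $G_n$. By Lemma 6, its matrix elements between exponential vectors of step functions converge to the time-ordered products of the semigroups $e^{tG_{c,d}}$. So $V_t^{(n)}$ converges weakly to a contraction $V_t$, and $V$ is the required cocycle.

### 2.3 From cocycles to germs

Let $V$ be a cocycle. Let $K_{c,d}$ generate $P^{c,d}$ and write $K_d=K_{0,d}$. The first step, formula (3), is also in [LW2].

For $\psi\in\operatorname{dom}K_d$ put $\eta_t=V_t(\psi\otimes e_t(d))-P^{0,d}_t\psi\otimes\Omega$. Then
$$\|\eta_t\|^2\le e^{t\|d\|^2}\|\psi\|^2-\|P_t^{0,d}\psi\|^2=O(t).$$
Let $y_t\otimes1_{[0,t]}$, with $y_t\in H\otimes l$, be the projection of $\eta_t$ onto the constant one-particle functions. Then $y_t$ is bounded as $t\downarrow0$. Since $e_t(c)=\Omega+c1_{[0,t]}+O(t)$,
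$$P_t^{c,d}\psi=P_t^{0,d}\psi+tE^cy_t+O(t^{3/2}).$$
Thus $\|P^{c,d}_t\psi-\psi\|=O(t)$, so $\psi\in\operatorname{dom}K_{c,d}$. Consequently $E^cy_t$ converges for every $c$, and $y_t$ has a weak limit $L_d\psi$ with
$$K_{c,d}\psi=K_d\psi+E^cL_d\psi. \tag{3}$$

Let $\mathcal G_0$ be the span of all quadruples $(\psi,\psi\otimes d;K_d\psi,L_d\psi)$. Take $(\psi,u;a,y)\in\mathcal G_0$, obtained by summing over pairs $(\psi_i,d_i)$, and put $\xi_t=\sum_i\psi_i\otimes e_t(d_i)$. Keep only the vacuum and constant one-particle components of $V_t\xi_t$. Weak lower semicontinuity of the norm gives
$$\begin{aligned}\|\xi_t\|^2&=\|\psi\|^2+t\|u\|^2+o(t),\\ \|V_t\xi_t\|^2&\ge\|\psi\|^2+t\big(2\operatorname{Re}\langle\psi,a\rangle+\|y\|^2\big)+o(t).\end{aligned} \tag{4}$$
Since $V_t$ is a contraction, (G1) holds on $\mathcal G_0$. So (G1) and (2) hold on its closure $\mathcal G$.

By (2), the map $J:(\psi,u;a,y)\mapsto(\psi-a,u)$ is bounded below on $\mathcal G$, and so has closed range. The range contains $H\oplus0$ because $1-K_0$ is onto. It therefore contains $(0,\psi\otimes d)$ for all $d$ and all $\psi\in\operatorname{dom}K_d$. Hence $J$ is onto.

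Suppose $(0,0;a,y)\in\mathcal G$, and let $\chi=-(1-K_0)^{-1}a$. The element $(\chi,0;K_0\chi,L_0\chi)$ has the same image under $J$. Injectivity gives $\chi=0$, $a=0$ and $y=0$. So $\mathcal G$ is the graph of a germ $G$.

The generator $G_{0,d}$ extends $K_d$, so the two are equal. Then (3) gives $G_{c,d}\subset K_{c,d}$, and these are equal too. This proves (a).

### 2.4 Cayley transforms and duals

Given a germ, $C$ is everywhere defined by §2.1, and $\|\zeta\|^2-\|C\zeta\|^2=q_G(\psi,u)$ for $\zeta=((\psi-a)/\sqrt2,u)$. Conversely, given a contraction $C$ with $C(f,u)=(g,y)$, set $\psi=(f+g)/\sqrt2$ and $a=(g-f)/\sqrt2$. These quadruples form a linear relation satisfying (G1) and (G2). It is a graph exactly when $u=0$ and $g=-f$ force $f=0$. This proves (b).

Let $\tilde G$ be the germ of $\tilde V$. Since $\tilde G_{d,c}=(G_{c,d})^*$, we have $\langle\tilde G\xi',\xi\rangle=\langle\xi',G\xi\rangle$ on the cores of Lemma 6. Hence $\tilde G\subset G^*$. Substituting this identity into the definition of the Cayley transforms gives $\tilde C=C^*$.

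Now suppose that $\psi',v,a'$ satisfy
$$\langle\psi',K\psi\rangle+\langle v,L\psi\rangle=\langle a',\psi\rangle\qquad(\psi\in\operatorname{dom}K). \tag{5}$$
Every $(\psi',v)\in\operatorname{dom}G^*$ satisfies (5) for some $a'$. By (G2), choose $(\psi'',v)\in\operatorname{dom}\tilde G$ whose image has first component $a''$ with $\psi''-a''=\psi'-a'$. This triple also satisfies (5). Subtracting gives $\psi'-\psi''\perp\operatorname{ran}(1-K)=H$. So $(\psi',v)\in\operatorname{dom}\tilde G$.

This proves (c). It also shows that **$(\psi',v)\in\operatorname{dom}G^*$ if and only if (5) holds for some $a'$.**

### 2.5 Isometry

Suppose $G$ is lossless and every $V_tE_\Omega$ is isometric. The positive contraction $D_t=1-V_t^*V_t$ then vanishes on $H\otimes\Omega$. Fix $d\in k$ and consider the semigroup of normal CP contractions
$$Q_t(x)=e^{-t\|d\|^2}E^{e_t(d)}V_t^*(x\otimes1)V_tE_{e_t(d)} .$$
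We have
$$1-Q_t(1)=e^{-t\|d\|^2}E^{e_t(d)-\Omega}D_tE_{e_t(d)-\Omega}.$$
So $B_t=(1-Q_t(1))/t$ satisfies $0\le B_t\le\|d\|^2$.

By (4) and losslessness, $\langle\psi,B_t\psi\rangle\to0$ for $\psi$ in the dense space $\operatorname{dom}K_d$. Hence $B_t\to0$ strongly. For each $\psi\in H$, the function $t\mapsto\langle\psi,Q_t(1)\psi\rangle$ is Lipschitz. By normality its right derivative is $-\lim_{h\downarrow0}\langle\psi,Q_t(B_h)\psi\rangle=0$. Thus $Q_t(1)=1$.

This holds for all $d$, so the cocycle identity shows that $V_t$ preserves the norm of $\psi\otimes e(f)$ for every step function $f$. The positive operator $D_t$ therefore vanishes on a total set, and $V$ is isometric.

Conversely, let $V$ be isometric. The positive form $q_G$ is continuous in the graph norm, so $q_G(\xi)=\|Z\xi\|^2$ for a linear map $Z:\operatorname{dom}G\to H\otimes\ell^2$. Then $\xi\mapsto(a,y\oplus Z\xi)$ is a germ from $k$ to $l\oplus\ell^2$. Let $V'$ be its cocycle.

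Comparing associated semigroups shows that $V$ is $V'$ followed by projection onto the vacuum of the added noise. Since $V$ is isometric, the range of $V'$ lies in that vacuum subspace. So the associated semigroups of $V'$ do not depend on the $\ell^2$-component of $c$. By (a), $Z$ vanishes on the core $\mathcal C_G$, and $q_G=0$. This proves (d). ∎

## 3. Proof of Theorem 4

We recall Davies' construction [D1, F2, SHW]. Let $(K,L)$ be a germ from $0$ to $l$, and put $P_t=e^{tK}$. The semigroup $T=T^{K,L}$ is obtained by iterating
$$\langle\psi,T_t(x)\psi\rangle=\langle P_t\psi,xP_t\psi\rangle+\int_0^t\langle LP_s\psi,(T_{t-s}(x)\otimes1)LP_s\psi\rangle ds\quad(\psi\in\operatorname{dom}K). \tag{6}$$
Equivalently, $T_t(x)=Y_t^*(x\otimes1)Y_t$, where $Y$ is the cocycle from $0$ to $l$ whose $n$-particle component at $s_1<\dots<s_n$ is
$$P_{t-s_n}LP_{s_n-s_{n-1}}\cdots LP_{s_1}\psi .$$
Here $\psi\mapsto LP_\bullet\psi$ is extended to a contraction $H\to L^2(\mathbb R_+;H\otimes l)$.

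For $\psi\in\operatorname{dom}K$, the vector $y_t$ of §2.3 is $t^{-1}\int_0^tP_{t-s}LP_s\psi\,ds$, which tends to $L\psi$. So $Y$ has germ $(K,L)$. If a cocycle $V$ has vacuum pair $(K,L)$, then $VE_\Omega$ has this same germ. Theorem 1(a) gives $V_tE_\Omega=Y_t$, and therefore
$$E^\Omega V_t^*(x\otimes1)V_tE_\Omega=T^{K,L}_t(x). \tag{7}$$

Theorem 1 now yields a complete criterion for unitarity:

> A cocycle is unitary if and only if $C$ is unitary and the minimal semigroups of the vacuum pairs of $G$ and $G^*$ are both unital.

We will arrange the condition on $G^*$ by making the dual evolution a renewal process.

**Lemma 7.** *Suppose $(K,L)$ is lossless and $\operatorname{ran}L\subset w\otimes l$ for a unit vector $w\in\operatorname{dom}K$. Then $T^{K,L}$ is unital.*

*Proof.* Put $m_\psi(t)=\langle\psi,(1-T_t(1))\psi\rangle$. For $\psi\in\operatorname{dom}K$, losslessness gives $\|\psi\|^2=\|P_t\psi\|^2+\int_0^t\|LP_s\psi\|^2ds$. Subtracting (6) gives
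$$m_\psi(t)=\int_0^t\|LP_s\psi\|^2\,m_w(t-s)\,ds .$$
The kernel is continuous. Gronwall's inequality gives $m_w=0$, and then $m_\psi=0$ on a dense set. ∎

**Lemma 8.** *A unitary cocycle with germ $G$ solves (HP) on $D\odot\hat k_0$ if and only if $D\odot\hat k_0\subset\operatorname{dom}G^*$. One can then take $F=G^*-\Delta$.*

*Proof.* The matrix element $E^{e(f)}X_tE_{e(g)}$ is the scalar $\exp\int_t^\infty\langle f,g\rangle$ times a product of semigroups with generators $(G^*)_{c,d}$. The latest time stands on the right. Under the domain inclusion we can differentiate the scalar and the rightmost factor applied to $\psi\in D$. This gives (HP).

Conversely, take $f=0$ and $g=d1_{[0,1]}$ in (HP). This shows that $t\mapsto\tilde P_t^{0,d}\psi$ is weakly differentiable at $0$. Hence $\psi\otimes\hat d\in\operatorname{dom}G^*$. ∎

*Proof of Theorem 4.* By (7), a semigroup on $B(H)$ with an HP dilation is standard.

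Conversely, let $T=T^{K,L}$ be unital. Then $Y$ is isometric, so $(K,L)$ is lossless by Theorem 1(d). Put $k=l\oplus\ell^2$ and regard $L$ as taking values in $H\otimes k$. This does not change $T$. The Cayley transform of $(K,L)$ is an isometry $C_0:H\to H\otimes\hat k$. Put
$$N=(\operatorname{ran}C_0)^\perp,\qquad N_1=\overline{P_N(H\oplus0)},$$
where $P_N$ is the orthogonal projection onto $N$. The added summand $H\otimes\ell^2$ lies in $N\ominus N_1$, so $N\ominus N_1$ is infinite dimensional.

Choose a unit vector $w\in\operatorname{dom}K^*$. Choose a closed subspace $k_1\subset k$ of infinite codimension with $\dim k_1=\dim N_1$. There is then a unitary $W:H\otimes k\to N$ taking $w\otimes k_1$ onto $N_1$. The operator
$$C(f,u)=C_0f+Wu$$
is unitary on $H\otimes\hat k$ and has the same corner on $H$ as $C_0$. By Theorem 1 it defines a germ $G$ with vacuum pair $(K,L)$, and a cocycle $U$.

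The vacuum pair of $G^*$ has the form $(K^*,\tilde L)$ and is lossless. The values of $\tilde L$ are the second components of the vectors $C^*(f,0)$, namely $W^{-1}P_N(f,0)\in w\otimes k_1$. By Lemma 7, $T^{K^*,\tilde L}$ is unital. So $U$ is unitary, and it dilates $T$ by (7).

Finally, by the criterion (5), $D\odot\hat k_0\subset\operatorname{dom}G^*$ is equivalent to $D\subset\operatorname{dom}K^*$ together with $D\odot k_0\subset\operatorname{dom}L^*$. Lemma 8 gives both directions of the second assertion. For sufficiency take $k_0=l_0\oplus\ell^2$. ∎

## 4. Proofs of Theorems 2 and 3

The next lemma is a form of the known "elementary dilation" of a CP semigroup; compare [D2] and [Sk1, Theorem 3.4]. We prove the version needed here.

**Lemma 9.** *Let $M'$ be properly infinite and let $T$ be a quantum dynamical semigroup on $M$. There is a $C_0$ contraction semigroup $S$ on $H$ with $T_t(x)=S_t^*xS_t$ for $x\in M$. If $T$ is unital, $S$ can be chosen unitarily equivalent to a multiple of the right shift on $L^2(\mathbb R_+)$.*

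*Proof.* Any two faithful unital normal representations of $M$ on separable spaces with properly infinite commutants are unitarily equivalent [T, §V.3]. It therefore suffices to construct $S$ in one faithful unital normal representation on a separable space, and then tensor with $\ell^2$.

Suppose first that $T$ is unital. We use the weak dilation theorem [BS, MS; Ar, Chapter 8]. It identifies $M$ with a corner $p\mathcal Np$ of a von Neumann algebra carrying a pointwise weak\* continuous semigroup $\theta$ of normal $*$-endomorphisms, with $p\theta_t(x)p=T_t(x)$. Put $j_s=\theta_s|_M$ and $p_s=\theta_s(p)$. The projections $p_s$ increase, and
$$p_sj_{s+t}(x)p_s=j_s(T_t(x)).$$

Represent $\mathcal N$ faithfully and normally, and choose a countable set of vectors separating $M$. Let $\mathcal K$ be the subspace they generate under all the algebras $j_s(M)$. The maps $s\mapsto j_s(x)$ are strongly continuous, by weak continuity and multiplicativity. So $\mathcal K$ is separable. Define
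$$\mathcal H=\{f\in L^2(\mathbb R_+;\mathcal K):p_sf(s)=f(s)\text{ a.e.}\},\qquad(\pi(x)f)(s)=j_s(x)f(s).$$
This is a unital normal representation. If $\pi(x)=0$, continuity gives $j_0(x)|_{\mathcal K}=0$, so $\pi$ is faithful.

Since $p_s$ increases, the right shift restricts to an isometric semigroup $S$ on $\mathcal H$. We have
$$\langle S_tf,\pi(x)S_tf\rangle=\int_0^\infty\langle f(s),j_{s+t}(x)f(s)\rangle ds=\langle f,\pi(T_tx)f\rangle .$$
Also $\bigcap_t\operatorname{ran}S_t=0$. By Cooper's continuous Wold decomposition, $S$ is a multiple of the right shift.

For non-unital $T$, apply this construction to the Markov semigroup
$$x\oplus z\mapsto\big(T_t(x)+z(1-T_t(1))\big)\oplus z$$
on $M\oplus\mathbb C$. Put $e=\pi(1\oplus0)$. Then $S_t^*eS_t\le e$, so $eS_t=eS_te$. Thus $eS_te$ is a contraction semigroup on $e\mathcal H$ implementing $T$. ∎

*Proof of Theorem 3.* By Lemma 9 we may write $H=L^2(\mathbb R_+)\otimes H'$ and $T_t(x)=(S_t\otimes1)^*x(S_t\otimes1)$, where $S$ is now the scalar right shift. It suffices to find a unitary cocycle $U$ over $L^2(\mathbb R_+)$, with $k=\mathbb C$ and solving an HP equation, such that
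$$U_t(\psi\otimes\Omega)=S_t\psi\otimes\Omega. \tag{8}$$
Tensoring with $1_{H'}$ then gives the dilation. (Singular cocycles built from the half-line shift go back to [J].)

Let $w(r)=\sqrt2e^{-r}$, and let $W$ be an isometry of $L^2(\mathbb R_+)$ onto $w^\perp$. On $H^1(\mathbb R_+)\oplus L^2(\mathbb R_+)$ define
$$\tilde G(\psi,u)=(\partial\psi,\ \psi(0)w+Wu).$$
The derivative $\partial$ generates the left shift $S^*$, so (G2) holds. Since $2\operatorname{Re}\langle\psi,\partial\psi\rangle=-|\psi(0)|^2$, the operator $\tilde G$ is a lossless germ.

Its Cayley transform is onto. Indeed, given $g$ and $y=zw+Wu$ in $L^2(\mathbb R_+)$, the problem $\psi+\partial\psi=g$, $\psi(0)=z$ has the $H^1$ solution
$$\psi(r)=ze^{-r}+\int_0^re^{s-r}g(s)\,ds.$$

Let $U$ be the dual of the cocycle of $\tilde G$. Its Cayley transform is unitary, and $E^\Omega U_tE_\Omega=S_t$. Since $S_t$ is isometric and $U_t$ is contractive, (8) follows. So the minimal semigroup of $U$ is unital. That of its dual is unital by Lemma 7. Hence $U$ is unitary.

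By Lemma 8, $X=U^*$ solves the following equation on $D=H^1(\mathbb R_+)$, where $A^\dagger$ and $\Lambda$ are the creation and number processes:
$$dX_t=X_t\big(\partial\,dt+|w\rangle\langle\delta_0|\,dA_t^\dagger+(W-1)\,d\Lambda_t\big).\qquad∎$$

In this dilation the multiplicity of the representation stores the information that leaves the system, and the noise makes the evolution unitary. Theorems 4 and 5 show that the multiplicity cannot be dropped in general. Theorem 5 also shows that one cannot require $U_t^*(M\otimes1)U_t\subset M\bar\otimes B(\mathcal F_t)$.

*Proof of Theorem 2.* The maps $\Phi_t=\phi_t\otimes\mathrm{id}$ form a semigroup of normal CP contractions on $M\bar\otimes B(\mathcal F)$, using $\mathcal F_t\otimes\mathcal F=\mathcal F$.

To check continuity, let $T$ be the vacuum semigroup of $\phi$. The isometries $s_t:\psi\otimes\eta\mapsto\psi\otimes\Omega\otimes\eta\in H\otimes\mathcal F_t\otimes\mathcal F$ tend strongly to $1$. Moreover $s_t^*\Phi_t(A)s_t=(T_t\otimes\mathrm{id})(A)\to A$ weak\*, as one sees by testing on product functionals. Hence $\Phi_t(A)\to A$ weak\*, and the predual semigroup of $\Phi$ is $C_0$.

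The commutant $M'\otimes1$ is properly infinite. Lemma 9 gives a $C_0$ contraction semigroup $S$ on $H\otimes\mathcal F$ with $\Phi_t(A)=S_t^*AS_t$. For $Z\in B(\mathcal F)$ put
$$B=(1_H\otimes Z)S_t-S_t(1_{H\otimes\mathcal F_t}\otimes Z).$$
Each of the four terms in $B^*B$ equals $\phi_t(1)\otimes Z^*Z$, and their signs cancel. So $B=0$.

It follows that $S_t=V_t\otimes1_{\mathcal F}$ for a contraction $V_t:H\otimes\mathcal F_t\to H$. The semigroup law gives $V_{s+t}=V_t(V_s\otimes1)$. Strong continuity of $S$ gives $V_tE_\Omega\to1$ strongly. Thus $V$ is a cocycle from $k$ to $0$, and $\phi_t(x)=V_t^*xV_t$.

The associated semigroups of $\phi$ are therefore
$$E^{e_t(c)}\phi_t(x)E_{e_t(d)}=(P_t^{0,c})^*\,x\,P_t^{0,d},$$
and (1) follows from Theorem 1(a).

For uniqueness, fix $c,d$. The functionals $\langle\psi,\cdot\,\psi'\rangle$ with $\psi\in\operatorname{dom}G_{0,c}$ and $\psi'\in\operatorname{dom}G_{0,d}$ span a dense subspace of $M_*$. This subspace is invariant under the predual semigroup and lies in its generator's domain, so it is a core. For another CP cocycle satisfying (1), the corresponding predual generator agrees with ours on this core, and hence equals it. The two cocycles have the same associated semigroups, so they coincide. ∎

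## 5. Proof of Theorem 5

The example adapts the explosive birth processes used to construct non-standard generators in [SHW]. The obstruction is a quantum version of the classical fact that martingales of a Lévy filtration do not jump at predictable times.

Let $I=\mathbb N_0\cup\{\infty,*\}$. Consider the Markov chain that jumps from $n$ to $n+1$ at rate $r_n=(n+1)^2$ and enters $\infty$ at its explosion time $\zeta$. The states $\infty$ and $*$ are absorbing, with $r_\infty=r_*=0$. Let $p_t(i,j)$ be the transition probabilities and $\mathbb P$ the law started at $0$. Since $\sum r_n^{-1}<\infty$, we have $\zeta<\infty$ almost surely and $\mathbb P(\zeta\le1)>0$.

On $H=\ell^2(I)$, with basis $|i\rangle$, put $P_t=\operatorname{diag}(e^{-r_it/2})$ and
$$T_t(x)=P_txP_t+\sum_{i\ne j}p_t(i,j)\,x_{jj}\,|i\rangle\langle i| .$$
Diagonal entries evolve by the chain, and off-diagonal entries are multiplied by $e^{-(r_i+r_j)t/2}$. So $T$ is a spatial quantum Markov semigroup.

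Suppose $j$ is an Evans–Hudson dilation of $T$. As in the proof of Theorem 2, $\theta_t=j_t\otimes\mathrm{id}$ is a semigroup on $B(H\otimes\mathcal F)$ with $C_0$ predual. It consists of unital $*$-endomorphisms. With $\mathbb E=E^\Omega(\cdot)E_\Omega$ we have $\mathbb E\theta_t=T_t\mathbb E$. The operator $\Pi_t=\theta_t(1\otimes|\Omega\rangle\langle\Omega|)$ is the projection onto $H\otimes\mathcal F_t\otimes\Omega$.

**Step 1: projections for intervals without jumps.** The vector state of $\eta=|*\rangle\otimes\Omega$ is $\theta$-invariant. So $W_tA\eta=\theta_t(A)\eta$ defines a $C_0$-semigroup of isometries with $\theta_t(A)W_t=W_tA$. The identity $\langle*|T_t(x)=\langle*|xP_t$ gives $W_t^*(\psi\otimes\Omega)=P_t\psi\otimes\Omega$. Therefore
$$\mathbb E(W_tAW_t^*)=P_t\,\mathbb E(A)\,P_t. \tag{9}$$

For $0\le a\le b$ define the projection $N_{a,b}=\theta_a(W_{b-a}W_{b-a}^*)$. It has three properties.

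1. It commutes with the range of $\theta_b$. In particular it acts only on $H\otimes\mathcal F_b$ and commutes with $\Pi_b$.
2. It decreases when $[a,b]$ is enlarged. For the right endpoint, $W_tW_t^*$ is decreasing. For the left endpoint, use $\theta_s(W_tW_t^*)W_{s+t}=W_{s+t}$.
3. For $s>0$, $N_{s-\varepsilon,s}\to1$ strongly as $\varepsilon\downarrow0$. Indeed $W_\varepsilon W_\varepsilon^*\to1$ strongly, and $\rho\circ\theta_{s-\varepsilon}\to\rho\circ\theta_s$ in norm for every normal state $\rho$.

**Step 2: a martingale that jumps at the explosion.** Put $v=|*\rangle\langle\infty|$ and $\xi_t=\theta_t(v\otimes1)(|0\rangle\otimes\Omega)$. Since $T_t(v)=v$, we have $\Pi_s\xi_t=\xi_s$ for $s\le t$. Also $\xi_0=0$ and $\|\xi_t\|^2=\mathbb P(\zeta\le t)$.

For $a\le b\le c$, property 1 and (9) give
$$\begin{aligned}\|N_{a,b}\xi_c\|^2&=\big\langle0\big|\,T_a\big(P_{b-a}T_{c-b}(v^*v)P_{b-a}\big)\big|0\big\rangle\\&=\mathbb P(\text{the chain is constant on }[a,b],\ \zeta\le c).\end{aligned}$$
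Since $N_{a,b}\xi_b=\Pi_bN_{a,b}\xi_c$, it follows that
$$\|N_{a,b}(\xi_c-\xi_b)\|^2=\mathbb P(\text{constant on }[a,b],\ b<\zeta\le c). \tag{10}$$

**Step 3: the contradiction.** Decompose the Fock components of $\xi_1$ according to the time $s$ of their last particle. This gives a measurable family $h_s\in H\otimes\mathcal F_s\otimes k$, $0<s<1$, such that
$$\|B(\xi_c-\xi_b)\|^2=\int_b^c\|Bh_s\|^2ds \tag{11}$$
whenever $0\le b\le c\le1$ and $B$ is a bounded operator acting only on $H\otimes\mathcal F_b$.

Fix $\varepsilon\in(0,1)$ and partition $[\varepsilon,1]$ by points $b_i$ with mesh $\delta<\varepsilon/2$. For $s\in(b_i,b_{i+1}]$ we have $[b_i-\varepsilon/2,b_i]\subset[s-\varepsilon,s]$. Property 2, (11) and (10) give
$$\begin{aligned}\int_\varepsilon^1\|N_{s-\varepsilon,s}h_s\|^2ds&\le\sum_i\mathbb P(\text{constant on }[b_i-\varepsilon/2,b_i],\ b_i<\zeta\le b_{i+1})\\&\le\mathbb P(\zeta>\varepsilon,\ \text{constant on }[\zeta-\varepsilon/2,\zeta-\delta]).\end{aligned}$$
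The jumps accumulate at $\zeta$, so the last probability tends to $0$ as $\delta\downarrow0$. Hence $N_{s-\varepsilon,s}h_s=0$ for almost every $s\in(\varepsilon,1)$.

Letting $\varepsilon$ tend to $0$ along a sequence, property 3 gives $h_s=0$ almost everywhere. But (11) gives
$$\int_0^1\|h_s\|^2ds=\|\xi_1\|^2=\mathbb P(\zeta\le1)>0 .$$
This contradiction proves Theorem 5. ∎

We do not characterise the semigroups that have Evans–Hudson dilations. On $B(\ell^2)$, Theorem 4 shows that this class contains all standard Markov semigroups, and Theorem 5 shows that it does not contain all spatial ones.
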